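# Symmetric Beltrami fields on compact 3-manifolds: classification and a sharp Weyl law

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gerner proved that, outside an exceptional case, a Killing field on a compact 3-manifold commutes with at least one Beltrami field. We determine exactly which groups of isometries admit invariant Beltrami fields. Whenever there are infinitely many, we count them, for each sign of the eigenvalue, by a Weyl law with optimal remainder. Boundaries, fixed points and disconnected groups are allowed. We also show, without analyticity, that every Beltrami field of large eigenvalue that commutes with a nonzero Killing field has invariant tori filling an open set of full measure.

## 1. Results

Let $(M,g)$ be a compact, connected, oriented, smooth Riemannian 3-manifold, possibly with boundary. A *Beltrami field* is a smooth $X\not\equiv0$ with $\operatorname{curl}X=\lambda X$ for a constant $\lambda\ne0$. It is *exact* if it has a vector potential normal to $\partial M$. This is the boundary condition of [1], and it makes $X$ tangent to $\partial M$. Killing fields are always assumed tangent to $\partial M$.

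Let $G$ be a group of isometries. We may assume it closed, since taking the closure does not change the invariant fields. Put $d=\dim M/G$. Let $N_\pm(\lambda)$ be the number of linearly independent $G$-invariant exact Beltrami fields with eigenvalue in $\pm(0,\lambda]$.

### Previous results

* Gerner [1, Theorem 2.1, Propositions 2.3 and 2.4] produces **one** exact Beltrami field, of unspecified sign, commuting with a Killing field $Y$. The exception is when $M$ is closed and $Y\neq0$ is harmonic with no nonconstant first integral. He also treats families in which one field commutes with all the others. For **real analytic** metrics he proves an Arnold-type structure theorem [1, Theorem 2.7].
* On Euclidean solid tori of revolution, the symmetric spectrum reduces to that of the Grad–Shafranov operator [2, 3].
* Without symmetry and on closed manifolds, Bär [4] proved $N_\pm(\lambda)=\operatorname{vol}(M)\lambda^3/6\pi^2+O(\lambda^2)$. Bracchi, Capoferri and Vassiliev [5] refined this. Filonov [6] proved a Weyl formula on Euclidean domains, with a remainder estimate under a condition on the boundary. Safarov [7] obtained the sharp remainder for the Maxwell operator, whose count does not separate the two signs of curl.
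* For invariant positive elliptic operators on closed manifolds, the leading equivariant term is due to Donnelly and Brüning–Heintze [8]. With singular orbits, Ramacher [9] obtained the remainder $O(\lambda^{d-1}(\log\lambda)^\Lambda)$ for scalar operators and connected groups.

### New results

Call $G$ **admissible** if it preserves orientation, $d\ge1$, and some point has trivial stabiliser.

**Theorem 1.**

**(a)** If $G$ is admissible, then for each sign, as $\lambda\to\infty$,
$$N_\pm(\lambda)=c_d\operatorname{vol}(M/G)\,\lambda^d+O(\lambda^{d-1}),\qquad c_1=\frac1\pi,\quad c_2=\frac1{4\pi},\quad c_3=\frac1{6\pi^2}.$$
Every orientation-preserving $G$ with $d\ge2$ is admissible.

**(b)** If $G$ is orientation-preserving and transitive and $b_1(M)=0$, the invariant Beltrami fields span a space of dimension $\dim (T_pM)^{G_p}$.

**(c)** In all other cases there is no invariant Beltrami field, under any boundary condition.

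The remainder is optimal for each $d$. On the round $S^3$, the eigenspace of $\pm k$ ($k\ge2$) is the tensor product of the irreducible $SU(2)$-modules of dimensions $k-1$ and $k+1$. For even $k$, its Hopf-invariant part has dimension at least $k-1$. So $N_\pm$ has jumps of order $\lambda^{d-1}$ for $d=3$ and $d=2$. For $d=1$, it suffices that $N_\pm$ is integer-valued.

I have not found this remainder in the literature for manifolds with boundary, even when $G$ is trivial.

**Corollary 2.** Let $Y_1,\dots,Y_n$ be commuting Killing fields, and let $G$ be the closure of the group they generate. Either $M$ is a flat torus on which their joint orbits are dense, or Theorem 1(a) holds with $d=3-\dim G$. In the second case, infinitely many independent exact Beltrami fields of each sign commute with all the $Y_i$.

For a Killing field $Y\not\equiv0$, put $\kappa=g(Y,\operatorname{curl}Y)/|Y|^2$ on $\{Y\neq0\}$. This function is bounded (§2).

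**Theorem 3.** Let $X$ be a Beltrami field with eigenvalue $\lambda$, tangent to $\partial M$, with $[X,Y]=0$. Suppose that $X\times Y$ vanishes to infinite order at no interior point where $Y\ne0$. This holds automatically if $\lambda$ is not a critical value of $\kappa$, and in particular if $|\lambda|>\sup|\kappa|$.

Then there is a compact $X$-invariant set $\Gamma\supset\partial M$ of Hausdorff dimension at most 2 such that every component of $M\setminus\Gamma$ is diffeomorphic to $\mathbb R\times T^2$. Each torus $\{t\}\times T^2$ is invariant, and on it $X$ is conjugate to a nonzero linear flow.

Theorem 3 needs no analyticity. It does not assert that $\Gamma$ is rectifiable, which [1] proves in the analytic case.

**Method.** The main work is Theorem 1(a) for $d\ge2$. The boundary problem for curl is nonlocal, so we compare it with a local Maxwell system in which the two helicities have different speeds. Near the boundary and the singular orbits, a dilation identity replaces a parametrix. Splitting by distance to the boundary goes back to Seeley, and avoiding a boundary parametrix through commutators goes back to Ivrii [10].

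## 2. Preliminaries and the classification

Let $H_0(\operatorname{curl})$ be the space of $L^2$ fields with $L^2$ curl and zero tangential trace. Put $\mathcal H=\operatorname{curl}H_0(\operatorname{curl})$. The Hodge decomposition [11] is
$$L^2=\mathcal H\oplus\nabla H^1\oplus\mathcal H_N,\qquad\dim\mathcal H_N<\infty .$$
For $X\in\mathcal H$, let $KX$ be the projection to $\mathcal H$ of any vector potential $A$. Then $\operatorname{curl}KX=X$ and $\langle KX,X\rangle=\langle A,X\rangle$. The operator $K$ is compact, self-adjoint and injective. Its eigenvectors for $1/\lambda$ are the exact Beltrami fields with eigenvalue $\lambda$ [1, §3, with $Y=0$].

If $G$ preserves orientation, it commutes with $K$. So, by min–max,
$$N_\pm(\lambda)=\max\{\dim V:\ V\subset\mathcal H^G,\ \pm\langle KX,X\rangle\ge\|X\|^2/\lambda\text{ on }V\}.\tag{1}$$

Near a zero of $Y$, in normal or boundary normal coordinates, $Y$ is a rotation about an axis. The smooth invariant function $g(Y,\operatorname{curl}Y)$ vanishes on the axis, so it is $O(|Y|^2)$. Hence $\kappa$ is bounded.

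**Proof of Theorem 1, apart from the asymptotic formula.** An orientation-reversing isometry anticommutes with curl, so it fixes no Beltrami field. Assume that $G$ preserves orientation.

Suppose $d\geq1$ and the principal stabiliser $H\subset SO(3)$ is nontrivial. It fixes the $d$-dimensional normal space of the orbit, and it fixes at most a line. So $d=1$, and invariant fields are normal to the principal orbits. Locally $X^\flat=\varphi(s)\,ds$, so $g(X,\operatorname{curl}X)=0$ on a dense set. Thus $X$ is not Beltrami.

Suppose $d=0$. Then $M$ is closed, and the invariant fields form a space $F\cong(T_pM)^{G_p}$. Their divergence is constant, hence zero. Curl is symmetric on $F$, and its kernel consists of harmonic fields. This proves (b).

If $d=0$ and $b_1(M)>0$, there is a nonzero harmonic field. It is invariant under the identity component $G^0$, which is transitive. If $G^0$ has a nontrivial stabiliser, every invariant field is a multiple of this one. Otherwise $M\cong G^0$ is a compact 3-dimensional Lie group with $b_1>0$, hence a torus, and all invariant forms are closed. In both cases curl vanishes on $F$. This proves (c). ∎

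**Proof of Corollary 2.** The group $G$ is a torus. Its principal stabiliser fixes a dense set, so it is trivial. Thus $G$ is admissible unless it is a 3-torus acting simply transitively. ∎

## 3. The Weyl law for $d=1$

Here $G^0=T^2$, and $M/G$ is an interval or a circle of length $L$. Delete the endpoints, or one point of the circle, and use arclength $s\in(0,L)$.

Let $\mathcal T$ be the space of invariant $L^2$ fields tangent to the orbits. Invariant normal fields are curl-free, so $\mathcal H^G\subset\mathcal T$. Averaging functions over $G$ shows $\mathcal T\perp\nabla H^1$, so $\mathcal H^G$ has finite codimension in $\mathcal T$.

On $\mathcal T$, curl is a symmetric first-order $2\times2$ ordinary differential operator $\ell$. Since $\dim\ker\ell\le2$, the graph $\{(KX,X):X\in\mathcal H^G\}$ has finite codimension in the maximal graph of $\ell$. So does the graph of any self-adjoint realisation of $\ell$.

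The number of eigenvalues in $[a-r,a+r]$ is the largest dimension of a subspace of the domain on which $\|(\ell-a)u\|\le r\|u\|$. Hence the counts for $K^{-1}$ and for any realisation differ by $O(1)$. For the same reason we may cut at $L/2$. Consider the half $(0,l)$ with $l=L/2$; the other half is the same.

If the orbit at $s=0$ is 2-dimensional, use an invariant orthonormal frame. Then $\ell$ is unitarily equivalent to a bounded perturbation of $(p,q)\mapsto(-q',p')$ on $L^2(ds)$. With $p(0)=p(l)=0$, this model has eigenvalues $\pi k/l$, $k\in\mathbb Z$.

If that orbit is 1-dimensional, then
$$g=ds^2+a^2(d\phi+c\,dz)^2+b^2dz^2,$$
where $a/s>0$, $b>0$ and $c$ are smooth up to $s=0$. Use the coframe $a(d\phi+c\,dz)$, $b\,dz$. Then $\ell$ is unitarily equivalent to a bounded perturbation of $(p,q)\mapsto(-q',p'+p/s)$ on $L^2(s\,ds)$. The square-integrable solutions with eigenvalue $\mu$ are the multiples of $(J_1(\mu s),J_0(\mu s))$. With $p(l)=0$, the eigenvalues are $0$ and $\pm j_{1,k}/l$, where $j_{1,k}=\pi k+O(1)$.

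Bounded perturbations move eigenvalues by a bounded amount. So each half contributes $l\lambda/\pi+O(1)$ for each sign. ∎

## 4. An auxiliary local problem

In §§4–6, $G$ is admissible and $d\in\{2,3\}$, so $G^0$ is a circle or trivial. We write $\langle s\rangle=(1+s^2)^{1/2}$. Implied constants are independent of all points and scales.

Let $\widetilde M$ be the double of $M$, or $M$ itself if $M$ is closed. Give it a smooth invariant metric by extending $g$ and averaging over $G$.

### 4.1 Geometry

The *tube* $B(x,r)$ is the $r$-neighbourhood of the orbit $Gx$. Let $S$ be the union of $\partial M$ and the points with nontrivial stabiliser. A *face point* is one of the following:

* a boundary point with trivial stabiliser;
* an interior point whose stabiliser is $\mathbb Z_2$, acting on the slice as a reflection;
* an interior point with stabiliser $SO(2)$.

Let $S_2$ be the rest of $S$. Put
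$$\rho=\min(1,\operatorname{dist}(\cdot,S)),\qquad\delta=\min(1,\operatorname{dist}(\cdot,S_2)).$$

An *adapted chart* centred at $p$ has coordinates $(\theta,y)\in\mathbb R^k\times\mathbb R^{3-k}$, where $k=\dim Gp$. In it, $G^0$ translates $\theta$ if $k=1$, the group $G_p$ acts orthogonally, and $\partial M=\{y_1=0\}$ if $p\in\partial M$. Invariant forms near $Gp$ correspond to $G_p$-invariant forms with coefficients independent of $\theta$. We need two facts.

**(G1)** Let $r=\rho(p)$ if $p\notin S$, and $r=\delta(p)$ if $p$ is a face point. There is an adapted chart at $p$ of radius $cr$ in which $g$ is uniformly equivalent to the Euclidean metric and $|\partial^\alpha g|\lesssim_\alpha r^{-|\alpha|}$.

**(G2)** Let $t\le s\le1$. A tube of radius $t$ has measure $O(t^d)$ in $M/G$. The number of such tubes needed to cover

* a tube of radius $s$ is $O((s/t)^d)$;
* the set $\{\delta\lesssim t\}$ is $O(t^{2-d})$;
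* the set $\{\rho\lesssim t,\ \delta\lesssim s\}$ is $O(st^{1-d})$.

To see this, cover $M/G$ by finitely many adapted charts, using the slice theorem. There are two kinds.

If the stabiliser is finite, the slice is $\mathbb R^d$ or a half-space. There $S$ is a finite union of linear subspaces. The set $S_2$ consists of those of codimension at least 2, together with the intersections of the hyperplanes. So (G2) holds, and (G1) follows by translating the origin.

If the stabiliser is $SO(2)$ or $O(2)$, then $d=2$. In cylindrical coordinates $(r,\phi,z)$, either $S=\{r=0\}$ and $S_2=\emptyset$, or $S=\{r=0\}\cup\{z=0\}$ and $S_2=\{0\}$. Read off (G2) in the $(r,z)$ half-plane. For (G1), translate along the axis or, off the axis, use $(\theta,y)=(r_0(\phi-\phi_0),\,r-r_0,\,z-z_0)$.

### 4.2 The operator

Fix $\tau\in\{1,2\}$. On invariant pairs of fields $U=(u,w)$, with $|U|^2=|u|^2+\tau|w|^2$, define
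$$D(u,w)=(\operatorname{curl}u,\,-\tau^{-1}\operatorname{curl}w),\qquad u,w\in H(\operatorname{curl}),\quad u-w\in H_0(\operatorname{curl}).$$
For $\tau=1$, in the variables $u-w$ and $u+w$, this is the self-adjoint Maxwell operator of a perfect conductor. Multiplying it by $\operatorname{diag}(1,\tau^{-1})$ gives an operator self-adjoint in the weighted norm.

Multiplication by a smooth invariant function $\chi$ preserves the domain, and $|[D,\chi]|\le|\nabla\chi|$. So $e^{itD}$ propagates supports at speed at most 1.

If $U\in\operatorname{dom}D$ is orthogonal to $\ker D$, then $u$ and $w$ are divergence-free, $u-w$ is normal to $\partial M$, and $u+\tau w$ is tangent to it. The div–curl estimates [11] give
$$\|U\|_{H^{k+1}}\lesssim\|DU\|_{H^k}+\|U\|.\tag{2}$$
Thus the nonzero spectrum is discrete, with smooth eigenvectors. Smooth elements are dense in $\ker D$, by the Hodge decomposition and averaging. Fix an orthonormal basis of smooth eigenvectors $U_j$, including those in the kernel, with eigenvalues $\lambda_j$.

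**Lemma 4.** If $1/\Lambda\le T\le1$, then $\sum_{0<|\lambda_j|\le\Lambda}\int_{B(x,T)}|U_j|^2\lesssim(\Lambda T)^d$.

*Proof.* Put $t=1/\Lambda$, and let $U$ lie in the span of these $U_j$. By (2), $t^k\|U\|_{H^k}\lesssim\|U\|$ for $k\le2$.

Take a maximal $2t$-separated subset of an orbit $Gz$, with $n$ points. Apply the scaled Sobolev inequality on the $n$ disjoint balls of radius $t$. By invariance,
$$|U(z)|^2\lesssim\frac{\|U\|^2}{nt^3}\lesssim\frac{\|U\|^2}{\operatorname{vol}_MB(z,2t)}.$$
Hence $\sum|U_j(z)|^2\lesssim1/\operatorname{vol}_MB(z,2t)$. The integral of this over any tube of radius $t$ is $O(1)$. Now use (G2). ∎

The same proof shows that the Laplacian of $\partial M$ has $O(\Lambda^{d-1})$ independent invariant eigenfunctions with eigenvalue at most $\Lambda^2$.

## 5. The Weyl law for $D$

**Proposition 5.** The count $n_\tau(\lambda)=\#\{j:0<\lambda_j\le\lambda\}$ satisfies
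$$n_\tau(\lambda)=(1+\tau^d)\,c_d\operatorname{vol}(M/G)\,\lambda^d+O(\lambda^{d-1}).$$

Throughout this section, $1/\lambda\le T\le1$, $R=\lambda T$ and $\sigma_j=\lambda_j/\lambda$. For a function $f(\sigma)$ and an invariant function $\chi$, put
$$[f;\chi]=\sum_{\lambda_j\ne0}f(\sigma_j)\int_M\chi|U_j|^2 .$$
A set in place of $\chi$ stands for its indicator. Summing Lemma 4 dyadically gives
$$[\langle\sigma\rangle^{-4};B(x,T)]\lesssim R^d.\tag{3}$$

Let $\mathcal S_R$ be the set of real Schwartz functions with $f(0)=0$ and $\operatorname{supp}\hat f\subset[-2R,2R]$. For functions with this Fourier support, $f(D/\lambda)$ enlarges supports by at most $2T$. Put $\gamma=d\,c_d(1+\tau^d)$.

### 5.1 Away from $S$

**Lemma 6.** There is $C_0$ such that, for $f\in\mathcal S_R$ and invariant $0\le\chi\le1$ supported in $\{\rho\ge C_0T\}$,
$$\Big|[f;\chi]-\gamma\lambda^d\!\int\! f|\sigma|^{d-1}d\sigma\int_{M/G}\!\chi\Big|\lesssim\int\!|f|\big(|\sigma|+|\sigma|^{-1}\big)d\sigma\int_{M/G}\!\chi\,\big(\lambda^{d-1}+\lambda^{d-2}\rho^{-2}\big).$$

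*Proof.* By finite propagation speed we may work on $\widetilde M$, where $D$ decouples into two multiples of curl.

Over $(M\setminus S)/G$, invariant fields are sections of a rank 3 bundle. Horizontal differentiation gives it a connection $\nabla$. Conjugate by $v^{1/2}$, where $v$ is the orbit volume. Then curl and the Hodge Laplacian become
$$\mathcal C=\sum_{i\le d}e_i\times\nabla_{e_i}+\Theta,\qquad P=\nabla^*\nabla+(\text{order zero}).$$
For $d=3$, $\Theta=0$. For $d=2$, let $Y$ generate $G^0$. Vertical derivatives of invariant fields have order zero, because $\nabla_Yu=\nabla_uY$. The conjugation removes the mean curvature term $-\nabla_{\nabla\log v}$ from the Laplacian. Moreover,
$$\Theta u=-\tfrac12\nabla\log v\times u+|Y|^{-2}\,Y\times\nabla_uY,\qquad\operatorname{tr}\Theta=-\kappa .$$
So $\operatorname{tr}\Theta$ is bounded, although $\Theta$ need not be.

Fix $x$ and multiply the metric by $\rho(x)^{-2}$. By (G1), all coefficients are now uniformly bounded in $C^\infty$ on a ball of fixed radius. The rescaled value $b$ of $\operatorname{tr}\Theta(x)$ is $O(\rho)$.

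Let $\Phi(t)=\sin(t\sqrt P)/\sqrt P$. Since $\mathcal CP=P\mathcal C=\mathcal C^3$,
$$\sin t\mathcal C=\mathcal C\Phi(t),\qquad\partial_t\cos t\mathcal C=-\mathcal C^2\Phi(t).$$

We use Hadamard's parametrix [12]. For $|t|<c$, in normal coordinates $z$ at $x$, the kernel $\Phi(t;z,0)$ equals $\sum_{\nu\le N}a_\nu(z)E_\nu(t,z)$ plus a remainder. For large $N$, the remainder is bounded in any prescribed $C^k$. The bounds depend on finitely many derivatives of the coefficients. Here:

* $a_0(0)=I$ and $\nabla a_0(0)=0$;
* $E_0$ is the Euclidean sine kernel;
* $E_\nu$ is homogeneous of degree $2\nu+1-d$ in $(t,z)$, and is a smooth radial function of $z$ with values in distributions in $t$.

Odd $z$-derivatives of $E_\nu$ vanish at $z=0$, and the principal symbol of $\mathcal C^2$ has trace $2|\xi|^2$. So on the diagonal, up to $C^{k-2}$ remainders,
$$\operatorname{tr}\mathcal C\Phi=bE_0(t,0)+(\text{terms of degree}\ge3-d),$$
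$$\operatorname{tr}\mathcal C^2\Phi=-2\sum_i\partial_{z_i}^2E_0(t,0)+(\text{terms of degree}\ge1-d).$$
Integrate the second line in $t$. After a cutoff in $t$, all terms not written explicitly then have Fourier transform $O(\langle s\rangle^{d-3})$. The constant of integration is annihilated by $\hat h$ if $h(0)=0$. For such $h$, with $\hat h$ supported in $[-c/2,c/2]$, we obtain
$$\Big|\operatorname{tr}h(\mathcal C)(x,x)-d\,c_d\int h|s|^{d-1}ds\Big|\lesssim\int|h|\,\big(\rho|s|^{d-2}+|s|^{d-3}\big)\,ds .$$
Apply this to $h(s)=f(s/\lambda\rho)$ and to $h(s)=f(-s/\tau\lambda\rho)$. Multiply by $\rho^{-d}$ to undo the scaling, and integrate against $\chi$. ∎

### 5.2 A dilation estimate at face points

Put $C_1=C_0+4$ and
$$m_R(\sigma)=\langle\sigma\rangle^{-4}\Big(1+\sum_{c=1,2}R\,\langle R(\sigma-c)\rangle^{-2}\Big).$$
Note that $m_R/R$ decreases as $R$ increases.

**Lemma 7.** Let $p$ be a face point with $\varepsilon=T/\delta(p)$ sufficiently small. Let $\chi$ be smooth, invariant and supported in $B(p,C_1T)$, with $|\chi|+T|\nabla\chi|\lesssim1$. Let $f\in\mathcal S_R$ satisfy $|f|\lesssim\langle\sigma\rangle^{-5}$ and $\langle\sigma\rangle|f'|\lesssim m_R$. Then, with $B'=B(p,(C_1+3)T)$,
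$$\big|[\sigma f';\chi]\big|\lesssim[\,|f|;B']+\varepsilon\,[m_R;B'].$$

*Proof.* Regard fields as 1-forms in the chart (G1). On invariant pairs, $D=\mathcal M(y)D_0$. Here $D_0$ is a constant-coefficient operator, homogeneous of order one in $\partial_y$, and $\mathcal M$ is an invertible matrix depending algebraically on $g$.

Let $Z=\zeta(y)\,y\cdot\partial_y$ act on the coefficients, where $\zeta$ is a radial cutoff equal to 1 on $B'$. It preserves invariance and the boundary condition. It is tangent to $\partial M$, so integration by parts gives no boundary term. Since $[D_0,y\cdot\partial_y]=D_0$, on $B'$ we have
$$[D,Z]=(1+W)D,\qquad W=-(y\cdot\partial_y\mathcal M)\mathcal M^{-1}=O(\varepsilon).$$
Set $W=0$ outside $B'$.

Let $h(a,b)=(f(a)-f(b))/(a-b)$. By the Paley–Wiener theorem, $h(\cdot,b)$ has Fourier support in $[-2R,2R]$. So $h(D/\lambda,\sigma_k)\chi U_k$ is supported in $B'$, and
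$$\begin{aligned}\big\langle(f(D/\lambda)-f(\sigma_k))ZU_k,\chi U_k\big\rangle&=\big\langle(D/\lambda-\sigma_k)ZU_k,\ h(D/\lambda,\sigma_k)\chi U_k\big\rangle\\&=\sigma_kf'(\sigma_k)\langle U_k,\chi U_k\rangle+\sum_j\sigma_kh(\sigma_j,\sigma_k)\langle WU_k,U_j\rangle\langle U_j,\chi U_k\rangle.\end{aligned}\tag{4}$$

Sum over the whole basis. By Parseval's identity,
$$\sum_k\langle f(D/\lambda)ZU_k,\chi U_k\rangle=\sum_{j,k}f(\sigma_j)\langle U_k,Z^*U_j\rangle\langle\chi U_j,U_k\rangle=\sum_jf(\sigma_j)\langle Z\chi U_j,U_j\rangle .$$
These sums converge absolutely, by (2), Lemma 4 and $f(0)=0$. So the left side of (4) sums to $[f;\,y\cdot\partial_y\chi]$, which is $O([\,|f|;B'])$. The first term on the right sums to $[\sigma f';\chi]$.

For the remaining double sum, we claim that
$$|b\,h(a,b)|\lesssim(m_R(a)+m_R(b))(1+R|a-b|).\tag{5}$$
If $|a-b|\ge1$, use $|b|/|a-b|\lesssim\min(\langle a\rangle,\langle b\rangle)$ and the bound on $f$. If $|a-b|\le1$, the left side is bounded by a constant times the mean of $m_R$ between $a$ and $b$. The mean of $\langle\cdot\rangle^{-2}$ between $s$ and $t$ is $O(\langle t\rangle^{-2}(1+|s-t|))$, as one sees by comparing $|s-t|$ with $\langle t\rangle/2$. This proves (5).

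Put $\mu_j=m_R(\sigma_j)$ if $\sigma_j\ne0$, and $\mu_j=0$ otherwise. Then (5) holds at $(\sigma_j,\sigma_k)$ with $\mu_j+\mu_k$ as the first factor. Indeed, its left side vanishes for $b=0$ and equals $|f(b)|$ for $a=0$. Also,
$$R|\sigma_j-\sigma_k|\,|\langle U_j,\chi U_k\rangle|=|\langle U_j,T[D,\chi]U_k\rangle|.$$
The operators $W/\varepsilon$, $\chi$ and $T[D,\chi]$, and their adjoints, are bounded multiplications supported in $B'$. Apply the Cauchy–Schwarz and Bessel inequalities, in $j$ for the terms with $\mu_k$ and in $k$ for those with $\mu_j$. The double sum is $O\big(\varepsilon\sum_k\mu_k\int_{B'}|U_k|^2\big)$, as required. ∎

### 5.3 Spectral windows

**Lemma 8.** For a sufficiently large constant $C_2$,
$$[m_R;B(x,T)]\lesssim R^d\qquad\text{whenever }\delta(x)\ge C_2T.\tag{6}$$
Moreover, for $T\le T_0:=1/(4C_2)$,
$$[m_R/R;\{\delta\le3C_2T\}]\lesssim\lambda^{d-1}T,\qquad[m_R/R;M]\lesssim\lambda^{d-1}/T.\tag{7}$$

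*Proof.* Fix $\lambda$. Let $Q$ be the supremum of $R^{-d}[m_R;B(x,T)]$ over the pairs $(x,T)$ in (6). It is finite by (3), which also settles the case $R\le2$. Assume $R\geq 2$.

Choose a Schwartz function $\varphi>0$ with $\operatorname{supp}\hat\varphi\subset[-1,1]$. Let $F$ be a primitive of $\varphi*\langle\cdot\rangle^{-2}$. Then $F$ is bounded and $F'\asymp\langle\cdot\rangle^{-2}$. The function
$$f(\sigma)=\sigma\varphi(\sigma)\sum_{c=1,2}F(R(\sigma-c))$$
satisfies the hypotheses of Lemma 7, and $m_R\le C\sigma f'+C'\langle\sigma\rangle^{-4}$. Take a cutoff $\chi\ge0$ equal to 1 on $B(x,T)$ and supported in $B(x,2T)$. By (3),
$$[m_R;B(x,T)]\lesssim|[\sigma f';\chi]|+R^d.$$

If $\rho(x)\ge(C_0+2)T$, Lemma 6 applied to $\sigma f'$ bounds this by $O(R^d)$.

Otherwise, a nearest point $p\in S$ is a face point with $\delta(p)\ge C_2T/2$. Lemma 7 and (3) give the bound $O(R^d+C_2^{-1}[m_R;B'])$. Cover $B'$ by boundedly many tubes $B(x',T/2)$ with $\delta(x')\ge C_2T/2$. Since $m_R\le2m_{R/2}$, we get $[m_R;B']\lesssim QR^d$.

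Hence $Q\le C+CQ/C_2$, with $C$ independent of $\lambda$ and $C_2$. Taking $C_2$ large proves (6).

For (7), consider the shells $\{C_2t\le\delta\le3C_2t\}$ with $t=2^{-i}T\ge1/\lambda$. Each is covered by $O(t^{2-d})$ tubes of radius $t$ centred in the shell. Since $m_R/R\le m_{\lambda t}/(\lambda t)$, estimate (6) shows that the shell contributes $O(\lambda^{d-1}t)$. The remaining set lies in $\{\delta\le2C_2/\lambda\}$ and contributes $O(\lambda^{d-2})$ by (3). Summing gives the first bound.

The rest of $M$ is covered by $O(T^{-d})$ tubes to which (6) applies. This gives the second bound. ∎

### 5.4 Proof of Proposition 5

Put
$$\mathcal E(f)=[f;M]-\gamma\lambda^d\operatorname{vol}(M/G)\int f|\sigma|^{d-1}d\sigma .$$
Since $d\geq2$, dyadic summation in $\lambda$ reduces the proposition to $\mathcal E(1_{(1,2]})=O(\lambda^{d-1})$.

Let $q=\sigma^{-2}1_{(1,2]}$. Choose a real even Schwartz function $\eta$ with $\hat\eta$ supported in $[-1,1]$ and equal to 1 near 0. Write $\eta_R=R\eta(R\,\cdot)$. Then $\eta-\eta_{1/2}=\psi'$, where $\psi$ is Schwartz and $\hat\psi$ vanishes near 0. Put
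$$q_R=q*R\psi(R\,\cdot),\qquad f_R=R^{-1}\sigma^2q_R'=\sigma^2\,\big(q*(\eta_R-\eta_{R/2})\big).$$
Let $R_*$ be the largest power of 2 not exceeding $T_0\lambda$. Then
$$1_{(1,2]}=\sigma^2(q*\eta)+\sum_{R=2,4,\dots,R_*}f_R+\sigma^2(q-q*\eta_{R_*}).\tag{8}$$
The function $q$ is smooth apart from its two jumps. So Taylor's formula and the vanishing moments give
$$|q_R|+R^{-1}|q_R'|+|q-q*\eta_R|\lesssim\sum_{c=1,2}\langle R(\sigma-c)\rangle^{-10}.\tag{9}$$

The last term of (8) is $O(m_{R_*}/R_*)$. By (7), it contributes $O(\lambda^{d-1})$ to $\mathcal E$.

For the first term, take $T=1/\lambda$. Use Lemma 6 on $\{\rho\ge C_0T\}$, and use (3) on the $O(\lambda^{d-1})$ tubes covering the complement. This term also contributes $O(\lambda^{d-1})$.

It remains to show that
$$|\mathcal E(f_R)|\lesssim\lambda^{d-1}(R^{-1}+T^{1/2}),\qquad T=R/\lambda,\tag{10}$$
because these bounds sum over dyadic $R\le R_*$ to $O(\lambda^{d-1})$.

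Take a maximal $T$-separated family of orbits $Gx_i$. Choose an invariant partition of unity $\chi_i$ subordinate to the tubes $B(x_i,2T)$, with $|\nabla\chi_i|\lesssim1/T$. Call $i$ *interior* if $\rho(x_i)\ge(C_0+2)T$. For the other indices, let $p_i\in S$ be a point nearest to $x_i$.

*Interior indices.* By (9), $\int|f_R|(|\sigma|+|\sigma|^{-1})\lesssim1/R$. By (G2), $\int_{\{\rho\ge C_0T\}/G}\rho^{-2}\lesssim1/T$. So the total error in Lemma 6 is $O(\lambda^{d-1}/R)$.

*The volume term for the other indices.* Their supports have total measure $O(T)$ in $M/G$. Integration by parts and (9) give $\int f_R|\sigma|^{d-1}=O(R^{-2})$. The contribution is $O(\lambda^dT/R^2)=O(\lambda^{d-1}/R)$.

*Indices with $\delta(p_i)<2C_2T$.* Since $|f_R|\lesssim m_R/R$, these contribute $O(\lambda^{d-1}T)$ by (7).

*Indices with $\delta(p_i)\ge2C_2T$.* The function $f=\sigma q_R$ satisfies the hypotheses of Lemma 7. Also $|f|\lesssim m_R/R$ and $Rf_R=\sigma f'-f$. Lemma 7 and (6) give
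$$|[f_R;\chi_i]|\lesssim R^{d-1}\big(R^{-1}+T/\delta(p_i)\big).$$
By (G2), $O(sT^{1-d})$ of these indices have $\delta(p_i)\le s$. So they contribute $O\big(\lambda^{d-1}(R^{-1}+T\log(1/T))\big)$.

Together these prove (10). ∎

## 6. From $D$ to curl

Write $\Sigma_\tau(M,\lambda)=N_+(\lambda)+N_-(\tau\lambda)$. If $M$ is closed, $D$ decouples and $\Sigma_\tau=n_\tau$. Suppose now that $\partial M\neq\emptyset$, and let $M'$ be the closure of $\widetilde M\setminus M$.

**Lemma 9.** $\Sigma_\tau(M,\lambda)\le n_\tau(\lambda)$.

*Proof.* Let $X_+$ and $X_-$ range over the spans of the invariant exact Beltrami fields with eigenvalues in $(0,\lambda]$ and $[-\tau\lambda,0)$ respectively. Choose invariant potentials $A_\pm\in H_0(\operatorname{curl})$. Then $(A_+,A_-)\in\operatorname{dom}D$. Its image $U=(X_+,-X_-/\tau)$ is orthogonal to $\ker D$, and
$$\langle D^{-1}U,U\rangle=\langle KX_+,X_+\rangle-\langle KX_-,X_-\rangle\ge\frac{\|X_+\|^2}{\lambda}+\frac{\|X_-\|^2}{\tau\lambda}=\frac{\|U\|^2}\lambda .$$
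Apply min–max to the compact operator $D^{-1}$ on $(\ker D)^\perp$. ∎

**Lemma 10.** For large $\lambda$,
$$N_\pm(M,\lambda+1)+N_\pm(M',\lambda+1)\ge N_\pm(\widetilde M,\lambda)-C\lambda^{d-1}.$$

*Proof.* Let $V$ be the span of the fields counted by $N_\pm(\widetilde M,\lambda)$. Let $n$ be the unit normal of $\partial M$, and let $\Pi$ be the spectral projection of $\Delta_{\partial M}$ onto $[0,2C_3\lambda^2]$. We claim that, for large $C_3$,
$$\|(1-\Pi)(X\cdot n)\|_{L^2(\partial M)}\lesssim\lambda^{-3}\|X\|\qquad(X\in V).\tag{11}$$

Put $h=1/\lambda$, and take $\beta\in C_c^\infty(-2,2)$ equal to 1 on $[-1,1]$. Then $X=\beta(h^2\Delta)X$, where $\Delta$ is the Hodge Laplacian of $\widetilde M$. By the semiclassical functional calculus [13], $\beta(h^2\Delta)$ is a semiclassical pseudodifferential operator with compactly supported symbol, up to a smoothing $O(h^\infty)$ error.

So, in local coordinates $x'$ on $\partial M$ and up to such an error, $X\cdot n$ is a superposition of functions $a(x',\xi)e^{ix'\cdot\xi'/h}$ with $|\xi|\le C$. The amplitudes are bounded in $C_c^\infty$, and the total weight is $O(h^{-3/2}\|X\|)$. For large $C_3$, the full symbol of $1-\beta(h^2\Delta_{\partial M}/C_3)$ vanishes on $|\xi'|\le C+1$. This operator therefore maps each such function to $O(h^\infty)$, which proves (11).

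Now impose on $X\in V$ the conditions
$$\Pi(X\cdot n)=0,\qquad X|_M\perp\mathcal H_N(M),\qquad X|_{M'}\perp\mathcal H_N(M').$$
Since $X\cdot n$ is invariant, these are $O(\lambda^{d-1})$ linear conditions, by the remark after Lemma 4.

For such $X$, write $X|_M=X_1+\nabla\phi$, with $X_1\in\mathcal H^G(M)$ and $\phi$ of mean zero. Then $\|\nabla\phi\|^2=\int_{\partial M}\phi\,X\cdot n$. The trace and Poincaré inequalities and (11) give $\|\nabla\phi\|\lesssim\lambda^{-3}\|X\|$. Define $X_2$ on $M'$ in the same way.

Extend $X_1$ and $X_2$ by zero and put $X^\circ=X_1+X_2$. Then $\|X-X^\circ\|\lesssim\lambda^{-3}\|X\|$ and $\|X^\circ\|\le\|X\|$. Potentials in $H_0(\operatorname{curl})$ also extend by zero, so $X^\circ\in\mathcal H(\widetilde M)$ and
$$\pm\big(\langle K_MX_1,X_1\rangle+\langle K_{M'}X_2,X_2\rangle\big)=\pm\langle K_{\widetilde M}X^\circ,X^\circ\rangle\ge(\lambda^{-1}-C\lambda^{-3})\|X\|^2\ge\frac{\|X^\circ\|^2}{\lambda+1}.$$
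The map $X\mapsto X^\circ$ is injective. Apply the min–max principle (1) to $K_M\oplus K_{M'}$. ∎

**End of the proof of Theorem 1(a).** Proposition 5 applies to $M$, $M'$ and $\widetilde M$. Put
$$e(M)=\Sigma_\tau(M,\lambda)-(1+\tau^d)c_d\operatorname{vol}(M/G)\lambda^d.$$
Lemma 9 gives $e(M)\le C\lambda^{d-1}$ and $e(M')\le C\lambda^{d-1}$. Lemma 10 and the closed case give $e(M)+e(M')\ge-C\lambda^{d-1}$. Hence $e(M)=O(\lambda^{d-1})$, with or without boundary.

Let $r_\pm(\lambda)=N_\pm(\lambda)-c_d\operatorname{vol}(M/G)\lambda^d$. We have shown that
$$r_+(\lambda)+r_-(\tau\lambda)=O(\lambda^{d-1})\qquad(\tau=1,2).$$
Subtracting gives $r_-(2\lambda)-r_-(\lambda)=O(\lambda^{d-1})$. Dyadic summation gives $r_-=O(\lambda^{d-1})$, and then $r_+=O(\lambda^{d-1})$. ∎

## 7. Proof of Theorem 3

As in [1], put $f=g(X,Y)$. The identity $\nabla g(V,Y)=Y\times\operatorname{curl}V+[Y,V]$ of [1, Lemma 3.1] gives
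$$\nabla f=\lambda\,Y\times X,\qquad\nabla|Y|^2=Y\times\operatorname{curl}Y.$$
The second formula implies $\operatorname{curl}(Y/|Y|^2)=\kappa Y/|Y|^2$. Hence, where $Y\ne0$,
$$\operatorname{div}\frac{\nabla f}{|Y|^2}=\frac{\lambda(\kappa-\lambda)f}{|Y|^2},\qquad|Y|^2X=fY-\lambda^{-1}Y\times\nabla f.\tag{12}$$

Suppose $\nabla f$ vanishes to infinite order at an interior point $x$ with $Y(x)\ne0$. If $f(x)=0$, then $X$ vanishes to infinite order at $x$, by (12). Since $\Delta X=\lambda^2X$, this contradicts Aronszajn's strong unique continuation theorem [14]. So $f(x)\ne0$, and (12) shows that $\kappa-\lambda$ vanishes to infinite order at $x$. Thus $\lambda$ is a critical value of $\kappa$. This proves the sufficient condition stated in the theorem.

Now assume that there is no such point $x$. Both $X$ and $Y$ are tangent to $\partial M$, so $f$ is locally constant there. Let $E$ be the union of $f(\partial M)$ and the critical values of $f$. It is compact. It has Hausdorff dimension zero, since this holds for the critical values of any $C^\infty$ real function [15].

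Put $\Gamma=f^{-1}(E)$. This set is compact, invariant and contains $\partial M$. Near a regular interior point of $f$, it is diffeomorphic to a subset of $E\times\mathbb R^2$, so it has dimension at most 2 there.

At an interior critical point with $Y\ne0$, some coordinate derivative $\partial^\alpha f$ vanishes and has nonzero gradient. Such points therefore lie in countably many smooth surfaces. The sets $\{Y=0\}$ and $\partial M$ also have dimension at most 2. Hence $\dim_H\Gamma\le2$.

Finally, $f:M\setminus\Gamma\to\mathbb R\setminus E$ is a proper submersion. By Ehresmann's theorem, each component of $M\setminus\Gamma$ is the product of an interval and a closed connected level surface. On each level surface, $X$ and $Y$ are tangent, commuting and pointwise independent. As in Arnold's argument, the surface is a quotient of $\mathbb R^2$ by a lattice, and the flow of $X$ on it is linear. ∎

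## References

1. W. Gerner, *Existence and structure of symmetric Beltrami flows on compact 3-manifolds*, arXiv:2006.14507.
2. J. Cantarella, *Topological structure of stable plasma flows*, Ph.D. thesis, University of Pennsylvania, 1999.
3. D. Peralta-Salas, D. Perrella, D. Pfefferlé, *Asymmetry of curl eigenfields solving Woltjer's variational problem*, arXiv:2506.21243.
4. C. Bär, *The curl operator on odd-dimensional manifolds*, arXiv:1702.02044.
5. G. Bracchi, M. Capoferri, D. Vassiliev, *Higher order Weyl coefficients for the operator curl*, arXiv:2607.03273.
6. N. Filonov, *The operator rot in an arbitrary region of finite measure*, J. Math. Sci. 110 (2002), 3029–3030.
7. Yu. Safarov, *The asymptotic of spectrum of the Maxwell's operator*, Zap. Nauchn. Sem. LOMI 127 (1983), 169–180.
8. H. Donnelly, Math. Ann. 237 (1978), 23–40; J. Brüning, E. Heintze, Invent. Math. 50 (1979), 169–203.
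9. P. Ramacher, *Singular equivariant asymptotics and Weyl's law*, arXiv:1001.1515.
10. R. Seeley, Adv. Math. 29 (1978), 244–269; V. Ivrii, Funkts. Anal. Prilozhen. 14:2 (1980), 25–34.
11. G. Schwarz, *Hodge Decomposition*, Lecture Notes in Math. 1607, Springer, 1995.
12. L. Hörmander, *The Analysis of Linear Partial Differential Operators III*, §17.4; for bundles, C. Bär, N. Ginoux, F. Pfäffle, *Wave Equations on Lorentzian Manifolds and Quantization*, Chapter 2.
13. M. Zworski, *Semiclassical Analysis*, AMS, 2012, §14.3.
14. N. Aronszajn, J. Math. Pures Appl. 36 (1957), 235–249.
15. H. Federer, *Geometric Measure Theory*, Springer, 1969, Theorem 3.4.3.
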